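\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}

\title{Counting even cycles and other subgraphs\\ in graphs forbidding a sparse family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H,\cF)$ be the largest number of copies of $H$ in an $n$-vertex graph containing no member of $\cF$. Liu and Wu, and then Han and Chen, solved this problem for $H=C_{2\ell}$ and $\cF=\{C_{2k}\}$ with $k>\ell$. We prove a general theorem. Let $\cF$ be any family with $\ex(n,\cF)=O(n^\alpha)$ for some $\alpha<\sqrt2$, and let $a$ be the largest integer such that every $K_{a,n}$ is $\cF$-free. Then
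\[
\ex(n,C_{2\ell},\cF)=\frac{a(a-1)\cdots(a-\ell+1)}{2\ell}\,n^\ell+O(n^{\ell-1})
\qquad\text{for }2\le\ell\le\xi a+\tfrac12,
\]
where $\xi=0.7968\ldots$ satisfies $1-\xi=e^{-2\xi}$. If $\cF$ is finite, then every large extremal graph contains $K_{a,n-a}$. The upper limit on $\ell$ is sharp up to an additive $3/2$, and any $\alpha<3/2$ is allowed once $\ell$ is large in terms of $\alpha$. We also characterize the graphs $H$ for which the analogous theorem holds when $a$ is large and $\alpha$ is close to $1$. Exact results follow for disjoint even cycles, theta graphs, excluded clique minors and degenerate graphs.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, and subgraphs need not be induced. Let $N(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$. For a possibly infinite family $\cF$ of graphs, each with at least one edge, put
\[
\ex(n,H,\cF)=\max\{N(H,G):|V(G)|=n,\ G\text{ is }\cF\text{-free}\}
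\]
and $\ex(n,\cF)=\ex(n,K_2,\cF)$. We use $I_t$ for the edgeless graph of order $t$, the symbol $\vee$ for the join, and $(x)_r$ for $x(x-1)\cdots(x-r+1)$. The \emph{$1$-subdivision} of a graph replaces each edge by a path of length two. When $\ex(n,\cF)=o(n^2)$, define
\[
a=a(\cF):=\max\{b\ge0:K_{b,n}\text{ is }\cF\text{-free for every }n\}.
\]
For a single bipartite graph $F$, the number $a+1$ is the least size of a color class in a proper $2$-coloring of $F$.

Cycles have been a central test case for these functions since the work of Alon and Shikhelman~\cite{AS}. The order of $\ex(n,C_{2\ell},C_{2k})$ was found by Gishboliner and Shapira~\cite{GS} and by Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}. For $k>\ell$, Liu and Wu~\cite{LW} showed that $K_{k-1,n-k+1}$ gives the leading constant. Han and Chen~\cite{HC} then proved that $K_{k-1}\vee(K_2\cup I_{n-k-1})$ is the only extremal graph for large $n$. Zhao and Wang~\cite{ZW} solved the corresponding problem for bounded circumference. The arguments of \cite{LW,HC} depend on the forbidden graph being a cycle, since their key step lengthens a short cycle into a forbidden one.

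For some other parameters there are general theorems saying that extremal graphs are built on $K_{a,n-a}$. Byrne, Desai, and Tait~\cite{BDT} proved one for the spectral radius. For sums of degree powers, which correspond to counting stars, see F\"uredi and K\"undgen~\cite{FK}, Gao, Liu, Ma, and Pikhurko~\cite{GLMP}, and Hu, Lan, and Liu~\cite{HLL}. In the dense setting, Morrison, Nir, Norin, Rz\k{a}\.{z}ewski, and Wesolek~\cite{MNNRW} showed that the Tur\'an graph attains $\ex(n,H,K_r)$ for every $H$ once $r$ is large. We prove theorems of this generality for subgraph counts in sparse classes.

Let $\xi=0.7968\ldots$ be the root of $1-x=e^{-2x}$ in $(0,1)$, and set
\[
S_{n,a}:=K_a\vee I_{n-a},\qquad S^+_{n,a}:=K_a\vee(K_2\cup I_{n-a-2}).
\]
Our first result says that, over a wide range, the leading term of $\ex(n,C_{2\ell},\cF)$ depends on $\cF$ only through $a$.

\begin{theorem}\label{thm:cycles}
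Let $\ell\ge2$, and suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\ex(n,\cF)=O(n^\alpha)$, where $1\le\alpha<3/2$ and $\ell(3-2\alpha)>(2-\alpha)^2$.
\item Some member of $\cF$ is contained in the $1$-subdivision of a complete graph.
\end{enumerate}
Then $\ex(n,C_{2\ell},\cF)/n^\ell$ has a finite limit. If moreover $\ell\le\xi a+\frac12$, then
\[
\ex(n,C_{2\ell},\cF)=\frac{(a)_\ell}{2\ell}\,n^\ell+O(n^{\ell-1}).
\]
In this case, for all sufficiently large $n$, every extremal graph has $a$ vertices with $n-O(1)$ common neighbors, and it contains $K_{a,n-a}$ if $\cF$ is finite.
\end{theorem}

Condition (A) holds for every $\ell\ge2$ when $\alpha<\sqrt2$. This covers all forests, all theta graphs with paths of a common length at least three~\cite{FS}, and all proper minor-closed classes~\cite{Mader}. The formula fails for a suitable tree whenever $\xi a+2\le\ell\le a$, and it can fail at $\alpha=3/2$. In particular, the full range $\ell\le a$, obtained for a forbidden even cycle in \cite{LW,HC}, is not available in general.

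We next consider which graphs can replace $C_{2\ell}$. Let $H$ be a nonempty graph without isolated vertices. Let $s$ be its independence number, let $\tau=|V(H)|-s$, and let $\cU$ be the family of its maximum independent sets. Call $H$ \emph{firm} if, for each $U\in\cU$, every vertex outside $U$ has at least two neighbors in $U$. Connected regular bipartite graphs other than $K_2$ are firm. So is every graph with a unique maximum independent set.

\begin{theorem}\label{thm:general}
Let $H$ be firm, and suppose that $\ex(n,\cF)=O(n^\alpha)$, where $\alpha\ge1$ and one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)},start=3]
\item $\alpha<1+1/(\tau+1)$.
\item $\alpha<2-1/q$ for some $q\ge2$ such that $H$ contains $\tau$ vertex-disjoint copies of $K_{1,q}$.
\end{enumerate}
Then $\ex(n,H,\cF)/n^s$ has a finite limit. Suppose moreover that $a\ge3\tau^2$, and that either every $S_{n,a}$ is $\cF$-free or $V(H)\setminus U$ is independent for every $U\in\cU$. Then
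\[
\ex(n,H,\cF)=N(H,S_{n,a})+O(n^{s-1})
=\frac{|\cU|\,(a)_\tau}{|\Aut(H)|}\,n^s+O(n^{s-1}),
\]
and the extremal graphs have the structure described in Theorem~\ref{thm:cycles}.

Conversely, if $H$ is not firm, then for every $a\ge\tau$ there is a forest $F$ with $a(F)=a$ such that every $S_{n,a}$ is $F$-free and $\ex(n,H,F)\ge2N(H,S_{n,a})$ for large $n$.
\end{theorem}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, every bipartite forbidden graph satisfies the inequality in (D) for large $q$. The bound $a\ge3\tau^2$ is optimal up to the constant factor. The structural conclusion often identifies the extremal graph exactly.

\begin{corollary}\label{cor:exact}
The following hold for all sufficiently large $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $J$ have $a+1$ vertices, minimum degree two, and two adjacent vertices of degree two. Let $F$ be the $1$-subdivision of $J$. If $2\le\ell\le\xi a+\frac12$, then $S^+_{n,a}$ is the unique extremal graph for $\ex(n,C_{2\ell},F)$.
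\item Let $a\ge3$. Suppose that $H=C_{2\ell}$ with $2\le\ell\le\xi a+\frac12$, or that $H$ is firm and $a\ge3\tau^2$. Then $S_{n,a}$ is the unique $n$-vertex graph with the most copies of $H$ among $K_{a+2}$-minor-free graphs, and also among $a$-degenerate graphs.
\end{enumerate}
\end{corollary}

Part (i) includes unions of even cycles of length at least six that are disjoint or share a single common vertex. It also includes theta graphs whose paths have even length at least six.

Section~\ref{sec:candidate} counts copies in the candidate graphs and gives the sharpness constructions. In Section~\ref{sec:tools} we show that almost all copies of $H$ have their edges covered by one bounded set of vertices, and we solve the resulting weighted problem by an entropy argument. Section~\ref{sec:exceptional} removes the exceptional vertices and finishes the proofs.

Implicit constants depend only on $H$ and $\cF$, and logarithms are natural. We write $h=|V(H)|$ and $\emb(G)=|\Aut(H)|\,N(H,G)$. Thus $\emb(G)$ counts the \emph{embeddings} of $H$ in $G$, that is, the injective homomorphisms. The cycle $C_{2\ell}$ is firm, with $s=\tau=\ell$, $|\cU|=2$ and $|\Aut(C_{2\ell})|=4\ell$.

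\section{The candidate graphs}\label{sec:candidate}

\begin{proposition}\label{prop:count}
We have $\emb(S_{n,a})=|\cU|(a)_\tau n^s+O(n^{s-1})$. The same holds for $K_{a,n-a}$ if $V(H)\setminus U$ is independent for every $U\in\cU$.
\end{proposition}

\begin{proof}
The vertices sent to $I_{n-a}$ form an independent set $U$, and each such $U$ accounts for $(a)_{h-|U|}(n-a)_{|U|}$ embeddings. The sets with $|U|<s$ contribute $O(n^{s-1})$. Under the extra assumption, the other embeddings use no edge of $K_a$.
\end{proof}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\xi a+2\le\ell\le a$, then the formula in Theorem~\ref{thm:cycles} fails for a tree $F$ with $a(F)=a$.
\item The converse assertion of Theorem~\ref{thm:general} holds.
\item If $\tau$ is even and $\tau<a\le\tau^2/8$, then the formula in Theorem~\ref{thm:general} fails for $F=C_{2a+2}$ and some firm graph $H$ with this value of $\tau$.
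\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $F$ be the $1$-subdivision of $K_{1,a+1}$. Its color classes have sizes $a+1$ and $a+2$. Take an independent set $W$ of size $a+1$, and split the other vertices into $a+1$ nearly equal groups. Join each group to a different $a$-subset of $W$. A copy of $F$ in this bipartite graph would have $W$ as its smaller class, and its center would be adjacent to all of $W$. So the graph is $F$-free.

The graph contains $(\rho+o(1))(a)_\ell n^\ell/(2\ell)$ copies of $C_{2\ell}$, where
\[
\rho=\frac1{1-y}\Bigl(\frac{a-1}{a+1}\Bigr)^\ell,\qquad y=\frac{\ell}{a+1}.
\]
The function $g(x)=-\log(1-x)-2x$ is convex, with $g(\xi)=0$ and $g'(\xi)>2.9$. Since $y-\xi>1.2/(a+1)$, we get $g(y)>3/(a+1)$. Also $\log\frac{a+1}{a-1}\le\frac{2a}{a^2-1}$, and the hypothesis forces $a\ge10$. Hence
\[
\log\rho\ge g(y)-\frac{2y}{a-1}>\frac3{a+1}-\frac2{a-1}>0.
\]

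(ii) Choose $U\in\cU$ and $v\notin U$ with exactly one neighbor $u\in U$. Let $F$ consist of $a+1$ disjoint copies of $K_{1,q}$, so that $a(F)=a$. Add $\lfloor(n-a)/q\rfloor$ disjoint copies of $K_q$ inside the independent part of $S_{n,a}$. Every $K_{1,q}$ in the resulting graph meets $K_a$, so the graph is $F$-free. Send $uv$ to an added edge, the rest of $U$ outside $K_a$, and all other vertices into $K_a$. This gives at least $(q-1-o(1))n^s$ embeddings. It remains to take $q$ large.

(iii) Put $b=\tau/2$, and let $H$ be two disjoint copies of $K_b\vee I_2$. It has a unique maximum independent set, of size four. The graph $G=S_{\lfloor n/2\rfloor,a}\cup S_{\lceil n/2\rceil,a}$ is $C_{2a+2}$-free, and
\[
\frac{\emb(G)}{\emb(S_{n,a})}\longrightarrow
\frac18\Bigl(1+\frac{(a)_b}{(a-b)_b}\Bigr)
\ge\frac{1+e^{b^2/a}}8\ge\frac{1+e^2}{8}>1.
\]
Condition (C) holds here, because $\ex(n,C_{2a+2})=O(n^{1+1/(a+1)})$ by~\cite{BS}.
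\end{proof}

\begin{remark}
The disjoint union $F$ of $K_{2,q+1}$ and $a-1$ edges has $a(F)=a$ and $\ex(n,F)=O(n^{3/2})$. For $\ell\ge3$, Gerbner and Palmer~\cite{GP} proved that $\ex(n,C_{2\ell},K_{2,q+1})=(q^\ell/(4\ell)+o(1))n^\ell$. Taking $q$ large shows that the formula in Theorem~\ref{thm:cycles} does not extend to $\alpha=3/2$.
\end{remark}

\section{Counting tools and near-extremal structure}\label{sec:tools}

From now on $H$ is firm and one of (A)--(D) holds, with $H=C_{2\ell}$ in cases (A) and (B). Case (B) needs the following bound, which sharpens a theorem of Conlon and Lee~\cite{CL}.

\begin{theorem}[Janzer~\cite{Janzer}]
For $q\ge3$, an $n$-vertex graph without the $1$-subdivision of $K_q$ has $O(n^{3/2-1/(4q-6)})$ edges.
\end{theorem}

In case (B), let $\alpha$ be this exponent. In the other cases the conditions on $\alpha$ are strict upper bounds, so we may assume that $\alpha>1$. Put $\beta=\alpha-1\in(0,1)$, and fix $C\ge1$ such that
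\begin{equation}\label{eq:sparse}
e(J)\le C|V(J)|^{1+\beta}\quad\text{for every $\cF$-free graph }J.
\end{equation}
By the definition of $a$, we may also fix $t$ such that no $\cF$-free graph contains $K_{a+1,t}$.

\subsection{Counting tools}

Let $G$ be an $n$-vertex $\cF$-free graph. Degree estimates of the following kind are standard; compare \cite{FK,LW}.

\begin{lemma}\label{lem:sparse}
Let $p$ be a positive integer and $S\subseteq V(G)$ with $|S|\le p$. Let $Y$ consist of $S$ and all vertices with more than $4Cp^\beta$ neighbors in $S$. Then $e(G[Y])\le4Cp^{1+\beta}$. Moreover, if $p\le n$, then the $p$th largest degree of $G$ is at most $12Cnp^{\beta-1}$.
\end{lemma}

\begin{proof}
Any $p$ vertices of $Y\setminus S$, together with $S$, would span more than $C(2p)^{1+\beta}$ edges, contrary to \eqref{eq:sparse}. Thus $|Y|\le2p$, and the first claim follows from \eqref{eq:sparse}. For the second, let $S$ consist of $p$ vertices of largest degree. Their degrees sum to at most $2e(G[Y])+4Cp^\beta n\le12Cnp^\beta$.
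\end{proof}

In this subsection, the index $m$ runs over the powers of two with $1\le m<2n$.

\begin{lemma}\label{lem:layers}
There are a partition of $V(G)$ into possibly empty layers $L_m$ and an acyclic orientation of $G$ such that, for every $m$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|L_m|\le4m$;
\item each vertex of $L_m$ has degree at most $24Cnm^{\beta-1}$;
\item each vertex of $G$ has at most $16Cm^\beta$ out-neighbors in $L_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build nested sets $W_m$ with $|W_m|\le4m$, starting from $W_{1/2}=\varnothing$. Add to $W_{m/2}$ the $\min\{m,n\}$ vertices of largest degree, obtaining at most $3m$ vertices. Then, as long as possible, add a vertex with more than $16Cm^\beta$ neighbors in the current set. After $m$ such additions we would have at most $4m$ vertices spanning more than $C(4m)^{1+\beta}$ edges. So the process stops earlier. Call the result $W_m$, and put $L_m=W_m\setminus W_{m/2}$. The last set $W_m$ is $V(G)$, and (i) holds.

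Part (ii) is trivial for $m=1$. For $m\ge2$, apply Lemma~\ref{lem:sparse} with $p=m/2$.

Direct each edge between two layers towards the layer of smaller index. Inside $L_m$, repeatedly remove a vertex of minimum degree, and direct its remaining edges away from it. The orientation is acyclic. By \eqref{eq:sparse}, a vertex of $L_m$ has at most $2C(4m)^\beta$ out-neighbors in $L_m$. A vertex of an earlier layer has none, and a vertex of a later layer has at most $16Cm^\beta$ by the stopping rule.
\end{proof}

\begin{lemma}\label{lem:local}
For every $\eta>0$ there is $M(\eta)$ with the following property. Every $n$-vertex $\cF$-free graph $G$ has a set $W$ of at most $M(\eta)$ vertices such that at most $\eta n^s$ embeddings of $H$ use an edge of $G-W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:layers}, and put $W=\bigcup_{m\le M}L_m$, so that $|W|\le8M$. It suffices to show that $O(n^sM^{-\gamma})$ embeddings use an edge of $G-W$, for a constant $\gamma>0$.

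\smallskip
\emph{Cases (A) and (B).}
Write $\|P\|_p$ for the Schatten norm of a matrix $P$, that is, the $p$-norm of its sequence of singular values. Let $P_m$ be the $V(G)\times V(G)$ zero-one matrix whose $(x,v)$ entry is $1$ exactly when $v\in L_m$ is an out-neighbor of $x$. Its row sums are at most $d:=\lceil16Cm^\beta\rceil$, and its column sums are at most $D:=24Cnm^{\beta-1}$. Note that $d=O(D)$. We have
\begin{equation}\label{eq:operator}
\|P_m\|_\infty^2\le dD=O(nm^{2\beta-1}).
\end{equation}
Let $S_x$ be the set of out-neighbors of $x$ in $L_m$, and put $c_{xy}=|S_x\cap S_y|$. Then $\|P_m\|_4^4=\sum_{x,y}c_{xy}^2$, and $\sum_yc_{xy}\le dD$ for each $x$.

In case (A), fix $x$ and apply Lemma~\ref{lem:sparse} to $S=S_x$ and $p=d$. For $y\notin Y$ we have $c_{xy}\le4Cd^\beta$. The terms with $y\in Y$ satisfy $c_{xy}\le d$ and $\sum_{y\in Y}c_{xy}\le2e(G[Y])$. Therefore
\[
\sum_yc_{xy}^2=O(d^{1+\beta}D+d^{2+\beta})=O(d^{1+\beta}D),
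\]
and so $\|P_m\|_4^4=O(n^2m^{\beta^2+2\beta-1})$. With \eqref{eq:operator}, this gives
\[
\|P_m\|_{2\ell}^{2\ell}\le\|P_m\|_4^4\,\|P_m\|_\infty^{2\ell-4}
=O\bigl(n^\ell m^{(1-\beta)^2-\ell(1-2\beta)}\bigr).
\]
The exponent of $m$ is negative by (A).

In case (B), $G$ does not contain the $1$-subdivision of $K_q$. Call a pair of vertices \emph{light} if it has fewer than $q^2$ common neighbors. Every $q$-set contains a light pair, since otherwise the subdivision could be built greedily. By averaging, a set of $c\ge q$ vertices contains at least $\binom c2/\binom q2$ light pairs. Each light pair in $S_x$ lies in fewer than $q^2$ sets $S_y$. Hence the terms with $c_{xy}\ge q$ contribute $O(d^2)$ to $\sum_yc_{xy}^2$, while the others contribute at most $qdD$. Thus $\|P_m\|_4^4=O(ndD)$ and
\[
\|P_m\|_{2\ell}^{2\ell}=O\bigl(n^\ell m^{(\ell-1)(2\beta-1)}\bigr).
\]
The exponent is again negative, since $\beta<1/2$.

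In both cases $\|P_m\|_{2\ell}=O(n^{1/2}m^{-\gamma})$ for some $\gamma>0$. The adjacency matrix of $G$ is $Q=\sum_m(P_m+P_m^{\mathsf T})$, and $Q'=\sum_{m>M}(P_m+P_m^{\mathsf T})$ has entry $1$ at each edge of $G-W$. By H\"older's inequality and the triangle inequality for Schatten norms, the number of embeddings using such an edge is at most
\[
2\ell\operatorname{tr}(Q'Q^{2\ell-1})
\le2\ell\,\|Q'\|_{2\ell}\|Q\|_{2\ell}^{2\ell-1}=O(n^\ell M^{-\gamma}).
\]

\smallskip
\emph{Case (C).}
An embedding $\varphi$ induces an acyclic orientation of $H$, whose sources form an independent set $U$. Let $m$ be the largest index such that $\varphi(v)\in L_m$ for some $v\notin U$. If $\varphi$ uses an edge of $G-W$, then $m>M$.

Fix the orientation of $H$, the vertex $v$, and $m$. Once an in-neighbor of a vertex $w\notin U$ has been embedded, there are at most $\sum_{m'\le m}16C(m')^\beta=O(m^\beta)$ choices for $\varphi(w)$.

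If $|U|\le s-1$, embed $U$ first and the other vertices in topological order. Since $m<2n$, the number of choices is
\[
O\bigl(n^{|U|}m^{\beta(h-|U|)}\bigr)
=O\bigl(n^{s-1}m^{\beta(\tau+1)}\bigr)
=O\bigl(n^sm^{\beta(\tau+1)-1}\bigr).
\]
If $|U|=s$, then $v$ has two neighbors in $U$ because $H$ is firm. Embed $v$, then these two neighbors, then the rest of $U$, and then the other $\tau-1$ vertices in topological order. The number of choices is
\[
O\bigl(m\cdot(nm^{\beta-1})^2\cdot n^{s-2}\cdot m^{\beta(\tau-1)}\bigr)
=O\bigl(n^sm^{\beta(\tau+1)-1}\bigr).
\]
As $\beta(\tau+1)<1$, summing over $m>M$ gives the required bound.

\smallskip
\emph{Case (D).}
A vertex cover of $H$ of size $\tau$ has exactly one vertex in each of the $\tau$ stars, and that vertex must be the center. So an embedding that uses an edge of $G-W$ sends some center outside $W$. The number of these embeddings is at most
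\[
\tau n^{s-q\tau}\Bigl(\sum_{x\notin W}d_G(x)^q\Bigr)
\Bigl(\sum_{x}d_G(x)^q\Bigr)^{\tau-1}.
\]
The bound follows because $\sum_{x\in L_m}d_G(x)^q=O(n^qm^{1-q(1-\beta)})$ and $q(1-\beta)>1$.
\end{proof}

\begin{corollary}\label{cor:coarse}
Every $\cF$-free graph $J$ satisfies $\emb(J)=O(|V(J)|^s)$. Moreover, $\ex(n,H,\cF)/n^s$ converges.
\end{corollary}

\begin{proof}
An embedding that uses no edge of $J-W$ sends at most $s$ vertices outside $W$. So the first claim follows from Lemma~\ref{lem:local} with $\eta=1$.

Let $\lambda=\limsup|\Aut(H)|\ex(n,H,\cF)/n^s$, and take a sequence of $\cF$-free graphs $G_n$ with $\emb(G_n)/n^s\to\lambda$. Fix $\eta>0$, take $W$ from Lemma~\ref{lem:local}, and delete all edges of $G_n-W$. At least $(\lambda-\eta-o(1))n^s$ embeddings remain. Pass to a subsequence on which $G_n[W]$ is a fixed labeled graph and, for each $S\subseteq W$, the proportion of outside vertices with neighborhood $S$ tends to a limit $\mu_S$. The number of remaining embeddings, divided by $n^s$, then tends to a value depending only on $G_n[W]$ and the $\mu_S$.

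For every large $N$, form an $N$-vertex graph from $G_n[W]$ by adding $\mu_SN+O_\eta(1)$ vertices with neighborhood $S$ for each $S$ with $\mu_S>0$. This is a subgraph of some $G_n$, so it is $\cF$-free. It has at least $(\lambda-\eta-o(1))N^s$ embeddings. Since $\eta$ is arbitrary, the limit exists.
\end{proof}

\subsection{A weighted inequality}

Lemma~\ref{lem:local} leads to a weighted problem on $W$, as in the work of Cox and Martin~\cite{CM} on planar graphs and of Liu and Wu~\cite{LW}. We solve it by exposing a random embedding in stages, in the spirit of Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\begin{lemma}\label{lem:entropy}
Let $\omega$ be a function on a product of $k$ finite sets, with
$0\le\omega(y_1,\ldots,y_k)\le\prod_ig_i(y_1,\ldots,y_i)$
for nonnegative functions $g_i$. Suppose that $\Phi=\sum\omega>0$, and sample $(Y_1,\ldots,Y_k)$ from the distribution $\omega/\Phi$. Then
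\[
\Phi\le\prod_{i=1}^k\E T_i,\qquad\text{where }T_i=\sum_yg_i(Y_1,\ldots,Y_{i-1},y).
\]
\end{lemma}

\begin{proof}
Write $\Ent$ for Shannon entropy. By the chain rule,
\[
\log\Phi=\Ent(Y_1,\ldots,Y_k)+\E\log\omega
\le\sum_i\bigl(\Ent(Y_i\mid Y_1,\ldots,Y_{i-1})+\E\log g_i\bigr).
\]
Jensen's inequality, applied conditionally on $Y_1,\ldots,Y_{i-1}$, bounds the $i$th term by $\E\log T_i$. This is at most $\log\E T_i$.
\end{proof}

Let $X$ be a random subset of a finite set $W$ with $|X|\le a$ always. Put $f(S)=\Pr(S\subseteq X)$ and $p(w)=f(\{w\})$. For $U\in\cU$, let $Z=V(H)\setminus U$. For an injection $\psi:Z\to W$, define
\[
\omega_U(\psi)=\prod_{u\in U}f\bigl(\psi(N_H(u))\bigr),
\qquad\text{and let}\qquad
\Phi_U=\sum_\psi\omega_U(\psi).
\]
If $\Phi_U>0$, sample $\psi$ from the distribution $\omega_U/\Phi_U$ and set
\[
\delta_U=\max_{v\in Z}\E\bigl[1-p(\psi(v))\bigr].
\]

\begin{lemma}\label{lem:weighted}
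Suppose that $H=C_{2\ell}$ with $2\le\ell\le\xi a+\frac12$, or that $H$ is firm and $a\ge3\tau^2$. There is $c=c(H,a)>0$ such that, whenever $\Phi_U>0$,
\[
\Phi_U\le(a)_\tau\,e^{-c\delta_U}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_U$. In both cases $a\ge\tau$.

First let $H=C_{2\ell}$. An injection is a sequence $(v_1,\ldots,v_\ell)$ of distinct vertices, and its weight is $\prod_jf(\{v_j,v_{j+1}\})$, with indices modulo $\ell$. The weight is invariant under rotation, so $\E[1-p(v_j)]=\delta$ for every $j$. Apply Lemma~\ref{lem:entropy} with $g_1=p(v_1)\ge f(\{v_\ell,v_1\})$ and
\[
g_{j+1}=f(\{v_j,v_{j+1}\})\,\mathbf 1\bigl[v_{j+1}\notin\{v_1,\ldots,v_j\}\bigr]
\qquad(1\le j<\ell).
\]
We have $T_1=\E|X|\le a$. Also $\sum_{w\ne v}f(\{v,w\})\le(a-1)p(v)$ and $f(\{v,w\})\ge p(v)-(1-p(w))$. Hence
\[
T_{j+1}\le(a-1)p(v_j)-\sum_{i<j}f(\{v_i,v_j\})
\le(a-j)p(v_j)+\sum_{i<j}\bigl(1-p(v_i)\bigr).
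\]
Taking expectations,
\[
\E T_{j+1}\le(a-j)(1-\delta)+(j-1)\delta
\le(a-j)\exp\Bigl(-\delta\Bigl(2-\frac{a-1}{a-j}\Bigr)\Bigr).
\]
This proves the inequality with $c=2(\ell-1)-(a-1)\sum_{j=1}^{\ell-1}(a-j)^{-1}$. To see that $c>0$, put $y=(\ell-1)/(a-\frac12)$ and note that $y\le\xi$. By convexity,
\[
\sum_{j=1}^{\ell-1}\frac1{a-j}\le\int_{a-\ell+1/2}^{a-1/2}\frac{dx}x
=-\log(1-y)\le2y<\frac{2(\ell-1)}{a-1}.
\]

Now let $H$ be firm and $a\ge3\tau^2$. Write $U=\{u_1,\ldots,u_s\}$, and put
\[
Z_i=N_H(u_i)\setminus\bigcup_{j<i}N_H(u_j),\qquad O_i=N_H(u_i)\setminus Z_i.
\]
The sets $Z_i$ partition $Z$. Let $k_i=|Z_i|$ and $j_i=k_1+\cdots+k_{i-1}$. Apply Lemma~\ref{lem:entropy} with $Y_i=\psi|_{Z_i}$. Here $g_i=f(\psi(N_H(u_i)))$ if $\psi$ is injective on $Z_1\cup\cdots\cup Z_i$, and $g_i=0$ otherwise. With $V_i=\psi(Z_1\cup\cdots\cup Z_{i-1})$, we get
\[
T_i=\E_X\bigl[\mathbf 1[\psi(O_i)\subseteq X]\,(|X\setminus V_i|)_{k_i}\bigr].
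\]
Put $\nu=|V_i\setminus X|\le\tau$, so that $|X\setminus V_i|\le a-j_i+\nu$. Every factor of $(a-j_i)_{k_i}$ exceeds $a-\tau\ge2\tau^2$, and $e^x\le1+\frac32x$ on $[0,\frac12]$. Therefore
\[
(|X\setminus V_i|)_{k_i}\le(a-j_i)_{k_i}\exp\Bigl(\frac{k_i\nu}{2\tau^2}\Bigr)
\le(a-j_i)_{k_i}\Bigl(1+\frac{3k_i\nu}{4\tau^2}\Bigr).
\]
The expectation of $\nu$ over independent $\psi$ and $X$ is at most $\tau\delta$. It follows that
\[
\E T_i\le(a-j_i)_{k_i}\Bigl(\E f(\psi(O_i))+\frac{3k_i\delta}{4\tau}\Bigr).
\]
A vertex attaining the maximum in the definition of $\delta$ has two neighbors in $U$, so it belongs to some $O_i$. For that $i$ we have $\E f(\psi(O_i))\le1-\delta$, and for all other $i$ this expectation is at most $1$. Since $\sum_ik_i=\tau$, multiplying gives $\Phi_U\le(a)_\tau e^{-\delta/4}$.
\end{proof}

\subsection{The structure of near-extremal graphs}

\begin{lemma}\label{lem:stability}
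Let $H$ and $a$ be as in Lemma~\ref{lem:weighted}, and fix $U_0\in\cU$ with complement $Z_0$. Let $G=G_n$ be $n$-vertex $\cF$-free graphs with $\emb(G)\ge(|\cU|(a)_\tau-o(1))n^s$. Then, for large $n$, there is a set $A$ of $a$ vertices with $n-o(n)$ common neighbors such that every injection $Z_0\to A$ is an embedding of $H[Z_0]$ in $G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} with $\eta\to0$ so slowly that $|W|\le\log n$. Call a vertex \emph{bad} if it has more than $a$ neighbors in $W$. There are at most $t\binom{|W|}{a+1}$ bad vertices. For a uniformly random $x\in V(G)$, let $X=N_G(x)\cap W$ if $x$ is not bad, and let $X=\varnothing$ otherwise.

All but $o(n^s)$ embeddings use no edge of $G-W$. For each of them, the vertices sent outside $W$ form an independent set $U$. Those with $|U|<s$, or with a vertex of $U$ sent to a bad vertex, number at most $n^{s-1}(\log n)^{O(1)}$. For the others, once the restriction $\psi$ to $V(H)\setminus U$ is chosen, each $u\in U$ has at most $nf(\psi(N_H(u)))$ possible images. Thus
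\begin{equation}\label{eq:reduction}
|\cU|(a)_\tau-o(1)\le\sum_{U\in\cU}\ \sum_{\psi\text{ edge-preserving}}\omega_U(\psi)
\le\sum_{U\in\cU}\Phi_U.
\end{equation}
By Lemma~\ref{lem:weighted}, each $\Phi_U$ is at most $(a)_\tau$. So $\Phi_{U_0}\to(a)_\tau$ and $\delta_{U_0}\to0$.

Choose positive $\varepsilon\to0$ with $\delta_{U_0}/\varepsilon\to0$, and put $A=\{w\in W:p(w)>1-\varepsilon\}$. Since $\sum_wp(w)\le a$, we have $|A|\le a$ for large $n$. By Markov's inequality, the random injection sends $Z_0$ into $A$ with probability $1-o(1)$. Every weight is at most $1$, so $(|A|)_\tau\ge(1-o(1))\Phi_{U_0}$. This forces $|A|=a$. Also $f(A)\ge1-a\varepsilon$, so $A$ has $n-o(n)$ common neighbors.

Finally, every injection $Z_0\to A$ has weight $1-o(1)$. If one of them were not edge-preserving, the middle expression in \eqref{eq:reduction} would be at most $|\cU|(a)_\tau-1+o(1)$, which is impossible.
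\end{proof}

\section{Removing exceptional vertices and proving the main theorems}\label{sec:exceptional}

Let $G$ and $A$ be as in Lemma~\ref{lem:stability}. Let $B$ be the common neighborhood of $A$, and put
\[
R=V(G)\setminus(A\cup B),\qquad r=|R|=o(n).
\]
Since $G$ has no $K_{a+1,t}$,
\begin{equation}\label{eq:bounded}
\text{every vertex outside $A$ has fewer than $t$ neighbors in $B$.}
\end{equation}
Call an edge of $G-A$ \emph{exceptional} if it has an end in $R$. Obtain $G'$ from $G$ by deleting the exceptional edges and adding all missing edges between $R$ and $A$. Obtain $G''=G[A]\vee I_{n-a}$ from $G'$ by also deleting the edges inside $B$.

We compare gains and losses as Han and Chen~\cite{HC} do, and we use their device of cutting $B$ into blocks. Firmness takes the place of their analysis of cycles.

\begin{lemma}\label{lem:gain}
For all sufficiently large $n$,
\begin{align}
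\emb(G')-\emb(G)&\ge\tfrac12rn^{s-1},\label{eq:gain1}\\
\emb(G'')-\emb(G)&\ge\tfrac12rn^{s-1}-O\bigl(e(G[B])\,n^{s-2}\bigr).\label{eq:gain2}
\end{align}
\end{lemma}

\begin{proof}
Fix an edge $uv$ of $H$ with $u\in U_0$. For each $x\in R$, choose $w\in A$ not adjacent to $x$ in $G$, and an injection $Z_0\to A$ sending $v$ to $w$. Extend it by sending $u$ to $x$ and $U_0\setminus\{u\}$ injectively into $B$. By Lemma~\ref{lem:stability}, this gives
\[
r(|B|)_{s-1}=(1-o(1))rn^{s-1}
\]
distinct embeddings in $G''\subseteq G'$. None of them is an embedding in $G$.

To bound the losses, let $\varphi$ be an embedding in $G$ that sends some edge $yz$ into $G-A$. Call the components of $H-\varphi^{-1}(A)$ its \emph{pieces}. We claim that there are at most $s-2$ pieces besides the one containing $yz$. Otherwise $y$, together with one vertex from each of $s-1$ other pieces, would form a maximum independent set in which $z$ has only one neighbor. This contradicts firmness.

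Suppose first that $\varphi(y)\varphi(z)$ is exceptional, so $r\ge1$. Let $T$ be the set of vertices within distance $h$ of $R$ in $G-A$. By \eqref{eq:bounded}, $|T|=O(r)$. Cover $B$ by $\lceil n/r\rceil$ subsets of size at most $r$. Enlarge each subset to a \emph{block} by adding all vertices within distance $h$ of it in $G[B]$. Each block has $O(r)$ vertices.

A piece whose image meets $R$ is mapped into $T$. There are at most $s-2$ other pieces, and each is mapped into a single block. So the image of $\varphi$ lies in the union of $A$, $T$ and $s-2$ blocks. This union has $O(r)$ vertices. By Corollary~\ref{cor:coarse}, the number of embeddings using an exceptional edge is at most
\[
\lceil n/r\rceil^{s-2}\cdot O(r^s)=O(r^2n^{s-2})=o(rn^{s-1}).
\]
This proves \eqref{eq:gain1}.

Suppose next that $\varphi$ uses no exceptional edge and sends $yz$ into $G[B]$. Every piece is then a single vertex or is mapped into $B$. By \eqref{eq:bounded}, the piece containing $yz$ can be embedded in $O(e(G[B]))$ ways, and each other piece in $O(n)$ ways. So there are $O(e(G[B])n^{s-2})$ such embeddings, and \eqref{eq:gain2} follows.
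\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cycles} and~\ref{thm:general}]
Corollary~\ref{cor:coarse} gives the existence of the limits, and Proposition~\ref{prop:sharp}(ii) gives the converse in Theorem~\ref{thm:general}. Now assume the additional hypotheses of either theorem, and let $G=G_n$ be any sequence of extremal graphs. By Proposition~\ref{prop:count},
\[
\emb(G)\ge|\cU|(a)_\tau n^s-O(n^{s-1}).
\]
Hence Lemmas~\ref{lem:stability} and~\ref{lem:gain} apply.

There are finitely many graphs $J$ of order $a$. So there is $N_0$ such that, for each of them, if $J\vee I_{N_0}$ is $\cF$-free then so is $J\vee I_N$ for every $N$. Since $G$ contains $G[A]\vee I_{|B|}$, the graph $G''$ is $\cF$-free for large $n$. Extremality, \eqref{eq:gain2} and \eqref{eq:bounded} now give
\begin{equation}\label{eq:r}
r=O\bigl(e(G[B])/n\bigr)=O(1).
\end{equation}
Thus $A$ has $n-O(1)$ common neighbors. Inequality \eqref{eq:gain2} also gives
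\[
\emb(G)\le\emb(G'')+O(n^{s-1})\le\emb(S_{n,a})+O(n^{s-1}),
\]
and the stated formulas follow from Proposition~\ref{prop:count}.

Finally, let $\cF$ be finite. In a copy of a member of $\cF$ in $G'$, the vertices in $R$ have all their neighbors in $A$. For large $n$ they can be replaced by unused vertices of $B$, which gives a copy in $G$. So $G'$ is $\cF$-free, and \eqref{eq:gain1} forces $r=0$. This means that $K_{a,n-a}\subseteq G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
(i) Let $e$ be any edge of $F$. In $F-e$, a set $S\subseteq V(J)$ sends at least $2|S|-1$ edges to subdividing vertices, each of which has degree at most two. So $S$ has at least $|S|$ neighbors, and Hall's theorem gives a matching of size $a+1$ in $F-e$. Since $S_{n,a}$ has no such matching, $S^+_{n,a}$ is $F$-free. Also $F\subseteq K_{a+1,e(J)}$, so $a(F)=a$. By case (B) of Theorem~\ref{thm:cycles}, an extremal graph $G$ contains $K_{a,n-a}$. Call its parts $A$ and $B$.

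Let $x_1,x_2$ be adjacent vertices of degree two in $J$, and let $y_1x_1y_2x_2y_3$ be the corresponding path in $F$. If $G[B]$ has two adjacent edges, map $y_1x_1y_2$ onto them and $V(J)\setminus\{x_1\}$ onto $A$. If $G[B]$ has two disjoint edges, map $y_1x_1$ and $x_2y_3$ onto them and $\{y_2\}\cup(V(J)\setminus\{x_1,x_2\})$ onto $A$. In either case, placing the remaining vertices in $B$ completes a copy of $F$. Hence $e(G[B])\le1$ and $G\subseteq S^+_{n,a}$.

In $S^+_{n,a}$, start with any edge inside $A$ and alternate between $B$ and $A$, avoiding the ends of the edge inside $B$, until $\ell$ vertices of $A$ have been used. Closing the path through the edge inside $B$ gives a $C_{2\ell}$. So every edge of $S^+_{n,a}$ outside $K_{a,n-a}$ lies in a $C_{2\ell}$, and extremality gives $G=S^+_{n,a}$.

(ii) Let $\cF$ consist of all graphs outside the class in question. Both classes are closed under taking subgraphs, and $\ex(n,\cF)=O(n)$; for excluded minors this is Mader's theorem~\cite{Mader}. Both classes contain every $S_{n,a}$, and neither contains $K_{a+1,a+1}$. So $a(\cF)=a$, and the preceding proof of the main theorems applies to an extremal graph $G$.

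An edge inside $B$ would give a $K_{a+2}$ minor, by contracting $a$ other vertices of $B$ into distinct vertices of $A$. If $G[B]$ had more than $a$ non-isolated vertices, then they would induce with $A$ a graph of minimum degree at least $a+1$. In both classes, therefore, $e(G[B])=O(1)$. By \eqref{eq:r} and \eqref{eq:gain2}, we get $r=0$ and $\emb(G)\le\emb(G'')+O(n^{s-2})$.

Suppose that two vertices of $A$ are nonadjacent. The hypotheses imply $a\ge\tau+1$. Take an edge $uv$ of $H$ with $u\in U_0$. Map $Z_0\cup\{u\}$ into $A$ so that $uv$ goes to the nonadjacent pair, and map the rest of $U_0$ into $B$. This gives $\Omega(n^{s-1})$ embeddings in $S_{n,a}$ that are not embeddings in $G''$. Then $\emb(S_{n,a})>\emb(G)$, a contradiction. So $A$ is a clique. Neither class contains $K_{a+2}$, so $B$ is independent and $G=S_{n,a}$.
\end{proof}

\section{Concluding remarks}

Under the sparsity conditions above, the single integer $a(\cF)$ determines the leading term of $\ex(n,H,\cF)$ for every firm graph $H$ once $a$ is large, and firmness is necessary. For even cycles, the largest range of $\ell$ valid for all such families has been located to within $3/2$. Beyond that range the answer depends on the forbidden graph: $K_{a,n-a}$ remains asymptotically extremal for $C_{2a+2}$ by \cite{LW}, but not for the tree in Proposition~\ref{prop:sharp}.

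\medskip\noindent
\textbf{Question 1.} For which bipartite graphs $F$ does the formula in Theorem~\ref{thm:cycles} hold for all $2\le\ell\le a(F)$?

\medskip
For short cycles, our argument leaves a gap in the permitted exponent.

\medskip\noindent
\textbf{Question 2.} If a single graph $F$ satisfies $\ex(n,F)=O(n^\alpha)$ for some $\alpha<3/2$, must $\ex(n,C_4,F)=O(n^2)$?

\begin{thebibliography}{99}\small

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{BDT} J. Byrne, D. N. Desai, and M. Tait, A general theorem in spectral extremal graph theory, arXiv:2401.07266.

\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021), 9122--9145.

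\bibitem{CM} C. Cox and R. R. Martin, Counting paths, cycles, and blow-ups in planar graphs, \emph{J. Graph Theory} 101 (2022), 521--558.

\bibitem{FS} R. J. Faudree and M. Simonovits, On a class of degenerate extremal graph problems, \emph{Combinatorica} 3 (1983), 83--93.

\bibitem{FK} Z. F\"uredi and A. K\"undgen, Moments of graphs in monotone families, \emph{J. Graph Theory} 51 (2006), 37--48.

\bibitem{GLMP} J. Gao, X. Liu, J. Ma, and O. Pikhurko, Phase transition of degenerate Tur\'an problems in $p$-norms, arXiv:2411.15579.

\bibitem{GGMV} D. Gerbner, E. Gy\H{o}ri, A. Methuku, and M. Vizer, Generalized Tur\'an problems for even cycles, \emph{J. Combin. Theory Ser. B} 145 (2020), 169--213.

\bibitem{GP} D. Gerbner and C. Palmer, Counting copies of a fixed subgraph in $F$-free graphs, \emph{European J. Combin.} 82 (2019), 103001.

\bibitem{GS} L. Gishboliner and A. Shapira, A generalized Tur\'an problem and its applications, \emph{Int. Math. Res. Not.} (2020), 3417--3452.

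\bibitem{HC} Z. Han and Y. Chen, Counting shorter even cycles in graphs forbidding an even cycle, arXiv:2611.24238.

\bibitem{HLL} P. Hu, T. Lan, and H. Liu, On degree powers in the degenerate Tur\'an problem, arXiv:2608.08838.

\bibitem{Janzer} O. Janzer, Improved bounds for the extremal number of subdivisions, \emph{Electron. J. Combin.} 26(3) (2019), P3.3.

\bibitem{LW} Z. Liu and C. Wu, Generalized Tur\'an problems for shorter even cycles, arXiv:2609.37376.

\bibitem{Mader} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MNNRW} N. Morrison, JD Nir, S. Norin, P. Rz\k{a}\.{z}ewski, and A. Wesolek, Every graph is eventually Tur\'an-good, arXiv:2208.08499.

\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{ZW} X. Zhao and Y. Wang, Counting even cycles and even paths with bounded circumference, arXiv:2607.04357.

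\end{thebibliography}

\end{document}
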